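\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OOO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\qq}{$\ \Box$}
\newcommand{\pp}[2]{\par\medskip\noindent{\sc (#1)\ #2}\ }
\newcommand{\pf}{\par\smallskip\noindent{\sc Proof.}\ }
\newenvironment{st}[2]{\par\medskip\noindent{\bf (#1)\ #2}\ \itshape}{\par}

\title{On Mori fiber spaces without standard models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By a theorem of Sarkisov, every Mori conic bundle is birational to a flat
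one with a nonsingular base. We show that this fails in every relative
dimension $\ge4$. For each $\varepsilon>0$ we construct a rationally
connected variety all of whose Mori fiber space models are non-flat and have
a base which is not $\varepsilon$-log canonical. One can also arrange that no
model has normal elephants near all of its fibers. In the other direction,
every Mori fiber space has a model whose base has only abelian quotient
singularities.
\end{abstract}

\section*{Introduction.}
This paper is concerned with the singularities of the base of an extremal
contraction of fiber type. In birational classification one is free to change
the model, and we ask how much can be gained by doing so.

\pp{0.1}{Definition.}
A {\it Mori fiber space} is a morphism $f:X\to S$ of normal complex
projective varieties such that
\begin{itemize}
\item[(i)] $X$ is $\QQ$-factorial and terminal,
\item[(ii)] $f_*\OOO_X=\OOO_S$ and $\dim S<\dim X$,
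\item[(iii)] $-K_X$ is $f$-ample and $\rho(X/S)=1$.
\end{itemize}
A {\it Mori model} of $X$ is any Mori fiber space $X'\to S'$ with $X'$
birational to $X$. No relation between $S$ and $S'$ is assumed.

\medskip
Prokhorov \cite{Pr1} studied two conjectures on the case $\dim X=3$,
$\dim S=2$. Reid's conjecture predicts a Du Val member of $|-K_X|$ (an
elephant) near each fiber, and Iskovskikh's conjecture says that $S$ is Du
Val. Mori and Prokhorov proved the second one \cite{MP1}, and the first one
for irreducible fibers \cite{MP2}. In higher dimensions the base need not be
canonical (see \cite{AB}, \cite[\S10]{Pr2}, \cite{HJL}), although it is
$\delta$-log canonical for some $\delta>0$ depending only on the dimension
\cite{Bi}. The morphism need not be flat either \cite{Ro}.

For conic bundles these defects belong only to the chosen model. Sarkisov
\cite{Sa} proved that a conic bundle over a base of any dimension has a
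{\it standard model}, that is, a flat Mori model with nonsingular total space
and base. Good models of del Pezzo fibrations were constructed over curves by
Corti \cite{Co2} and Koll\'ar \cite{Ko}, and in some degrees over
higher-dimensional bases by Kresch and Tschinkel \cite{KT1}, \cite{KT2}. This
leads to the birational forms of the two conjectures.

\begin{st}{0.2}{Question I.}
Let $X\to S$ be a Mori fiber space whose general fiber is nonsingular and has
a free anticanonical system. Is there a Mori model which has an elephant with
canonical singularities near each fiber?
\end{st}

\begin{st}{0.3}{Question II.}
Does every uniruled variety have a Mori model whose base is nonsingular, or at
least canonical?
\end{st}

\medskip
We prove that both answers are negative. In Sections 2 and 3 we attach to each
finite group $G$ a Fano manifold $Y$, and we find {\it all} Mori models of
$(Y\times T)/G$ for any $G$-manifold $T$ with $K_T$ pseudo-effective. They are
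the quotients $(Y\times T')/G\to T'/G$, where $T'$ runs over the terminal
equivariant models of $T$. The main result, Theorem (4.2), follows from this.
For $q\ge2$ and $n=q^2+q-1$ it gives a rationally connected variety such that
the base of every Mori model has a point of type $\frac1n(1,q)$. The minimal
log discrepancy of this point is at most $(q+1)/n$. In particular, a
rationally connected variety need not be birational to a tower of Mori fiber
spaces $X\to X_1\to\dots\to\mathrm{pt}$. What remains true in all dimensions
is Theorem (4.4): the base can be chosen with abelian quotient singularities.
In Section 5 we obtain counterexamples to Question II over a surface in every
relative dimension $\ge4$. Relative dimensions $2$ and $3$ are not settled
here.

Our examples are built like the quotients of conic bundles in
\cite[\S2]{Pr1}. We control their models by the Noether--Fano method
\cite{Co1}, in the form which Pukhlikov developed for fibers of log canonical
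threshold one \cite{Pu2}, \cite{Pu3} (see \cite{Kr} for another application).
The new ingredient is a condition at the fixed points of $G$ which makes this
method work along multiple fibers. That a surface and its quotient may have no
simultaneous resolution was discovered by Abhyankar \cite{Ab}. Equivariant
minimal model theory is treated as a theory on the quotient in \cite{Ch}.

\section{Preliminary results}
We use the terminology of \cite{KM}, but $a(E;X,D)$ denotes the {\it log}
discrepancy. We write lc for log canonical. A linear system is {\it mobile} if
it has no fixed components. The generic fiber of $X\to S$ is denoted by
$X_\eta$. The following is well known.

\begin{st}{1.1}{Lemma.}
Let $f:X\to S$ be a Mori fiber space. Then $S$ is $\QQ$-factorial,
$F\mapsto f(F)$ is a bijection from vertical prime divisors of $X$ to prime
divisors of $S$, and $F$ is a rational multiple of $f^*f(F)$. The group
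$\Cl(X_\eta)$ has rank one.
\end{st}
\pf
By the contraction theorem, an $f$-numerically trivial divisor is
$\QQ$-linearly equivalent to a pull-back. Since $\rho(X/S)=1$, this gives the
last assertion. It also applies to a vertical prime divisor $F$. As
$f_*\OOO_X=\OOO_S$, a multiple of $F$ is then the pull-back of an effective
Cartier divisor, whose support must be $f(F)$. Finally, each prime divisor of
$S$ is dominated by a prime divisor of $X$. \qq

\begin{st}{1.2}{Theorem (inversion of adjunction, \cite[5.50]{KM}, \cite{Ka}).}
Let $\varphi_1,\dots,\varphi_r$ be part of a system of parameters at a
nonsingular point $p\in Z$, and let $\Sigma=\{\varphi_1=\dots=\varphi_r=0\}$.
Let $D\ge0$ be a $\QQ$-divisor whose support does not contain $\Sigma$. If
$(\Sigma,D|_\Sigma)$ is lc at $p$, then so is $(Z,D+\sum\dv\varphi_i)$.
\end{st}

\pp{1.3}{Weights.}
Let $g$ be an element of order $e$ of a finite group acting on a nonsingular
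variety $Y$. Let $p$ be a fixed point of $g$, and put $\zeta=\exp(2\pi i/e)$.
Every $0\ne\varphi\in\OOO_{Y,p}$ is uniquely a sum
$\sum_{w=0}^{e-1}\varphi^{(w)}$ with $\varphi^{(w)}\in\OOO_{Y,p}$ and
$g^*\varphi^{(w)}=\zeta^w\varphi^{(w)}$. Put
$$
\wt\varphi=\min\{w\mid\varphi^{(w)}\ne0\}.
$$
There are local parameters $z_1,\dots,z_d$ at $p$ which are eigenfunctions. We
call them {\it eigenparameters}, and we call the numbers $\wt z_i$ the
{\it weights of $g$ at $p$}.

\pp{1.4}{Ramification.}
Let a finite group $G$ act faithfully on a nonsingular projective variety $Y$
and on a normal projective variety $T$ with $K_T$ $\QQ$-Cartier. Put
$W=Y\times T$. The quotient map $\pi:W\to X=W/G$ is \'etale in codimension
one. Let $E$ be a divisor over $X$, let $\tilde E$ be a divisor over $W$ above
it, and let $e$ be the ramification index. For a $\QQ$-Cartier $\QQ$-divisor
$D$ on $X$ we have (see the proof of \cite[5.20]{KM})
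$$
a(\tilde E;W,\pi^*D)=e\cdot a(E;X,D). \leqno(1.4.1)
$$
The inertia group of $\tilde E$ is cyclic of order $e$ and fixes the center of
$\tilde E$ pointwise. Let $g$ be its generator which multiplies a uniformizer
by $\zeta$, to first order. A function with $g^*\varphi=\zeta^w\varphi$ then
has $\ord_{\tilde E}\varphi\equiv w\bmod e$. If $(p,t)$ is any point of the
center, then $\ord_{\tilde E}\ge0$ on $\OOO_{Y,p}$. Therefore
$$
\ord_{\tilde E}\varphi\ge\wt\varphi\qquad\text{for all }
0\ne\varphi\in\OOO_{Y,p}. \leqno(1.4.2)
$$

\section{Quotients of products.}
In this section we classify the Mori models of $(Y\times T)/G$ under the
following assumption on $Y$.

\pp{2.1}{Definition.}
Let $Y$ be a Fano manifold with $\Pic Y=\ZZ K_Y$. A faithful action of a
finite group $G$ on $Y$ is {\it admissible} if the following hold.
\begin{itemize}
\item[(A1)] The pair $(Y,\frac1\mu\mathcal M)$ is canonical for every mobile
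system $\mathcal M\subset|-\mu K_Y|$, $\mu>0$.
\item[(A2)] Let $g\in G$ have order $e\ge1$, let $p$ be a fixed point of $g$,
and let $0\le D\sim_\QQ-K_Y$. Then there are $\varphi_i\in\OOO_{Y,p}$ and
rational $c_i\ge0$ such that $(Y,D+\sum c_i\dv\varphi_i)$ is lc at $p$ and
$$\sum c_i\wt\varphi_i\ge e-1.$$
\item[(A3)] If $g$ has order $e>1$, the sum of its weights at each fixed point
exceeds $e$.
\end{itemize}
For $g=1$, condition (A2) says that all the pairs $(Y,D)$ are lc.

\medskip
Fix an admissible action. Let $T$ be a normal projective variety of positive
dimension with a faithful $G$-action. We write $X_T=(Y\times T)/G$ and denote
by $f_T:X_T\to T/G$ the projection. Its general fiber is $Y$. We call $T$ a
{\it terminal $G$-variety} if $T$ is terminal and $T/G$ is $\QQ$-factorial.

\begin{st}{2.2}{Proposition.}
If $T$ is a terminal $G$-variety, then $f_T$ is a Mori fiber space.
\end{st}
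\pf
Since $H^1(Y,\OOO_Y)=0$, we have $\Cl(W)=\ZZ K_Y\oplus\Cl(T)$. The second
component of an invariant divisor is an invariant class. A multiple of this
class comes from $T/G$, so it is $\QQ$-Cartier. Hence $X_T$ is
$\QQ$-factorial and the relative Picard number is one. Clearly $-K_{X_T}$ is
relatively ample.

Let $E$ be exceptional over $X_T$, and use the notation of (1.4). If $e=1$,
then $a(E;X_T)>1$ because $W$ is terminal. If $e>1$, take eigenparameters
$z_i$ at $p$. The pair $(W,\sum\dv z_i)$ is lc at $(p,t)$. So
$a(\tilde E;W)\ge\sum\wt z_i>e$ by (1.4.2) and (A3), and $a(E;X_T)>1$ by
(1.4.1). \qq

\begin{st}{2.3}{Theorem.}
Assume that $T$ is nonsingular and $K_T$ is pseudo-effective. Let
$f':X'\to S'$ be a Mori fiber space and $\chi:X_T\dashrightarrow X'$ a
birational map. Then there is a terminal $G$-variety $T'$, equivariantly
birational to $T$, such that $\chi$ induces an isomorphism of
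$f_{T'}:X_{T'}\to T'/G$ with $f':X'\to S'$.
\end{st}

\medskip
The main point of the proof is the following lemma.

\begin{st}{2.4}{Lemma.}
Let $T$ be nonsingular and let $\HH$ be a mobile system on $X=X_T$. Assume
that $\pi^*\HH$ has class $-\mu K_Y$, $\mu>0$, on the fibers $Y\times\{t\}$,
and that none of these fibers lies in its base locus. Then
$(X,\frac1\mu\HH)$ is canonical.
\end{st}
\pf
Let $E$ be a divisor over $X$. Take $\tilde E$, $e$, $g$ as in (1.4), and let
$Z\subset T$ be the image of the center of $\tilde E$. By (1.4.1) we must show
that $a(\tilde E;W,\frac1\mu\pi^*\HH)\ge e$.

If $Z=T$, then $g$ acts trivially on $T$, so $e=1$. The restriction of
$\pi^*\HH$ to a general fiber is mobile. Restricting a log resolution to this
fiber, we get the inequality from (A1).

Let $Z\ne T$. Choose a point $(p,t)$ of the center with $t$ nonsingular on
$Z$. Choose parameters $t_1,\dots,t_m$ of $T$ at $t$ such that $t_1$ vanishes
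on $Z$. Take $H\in\pi^*\HH$ not containing $Y\times\{t\}$, and apply (A2) to
$D=\frac1\mu H|_{Y\times\{t\}}$. By (1.2) the pair
$$
\Bigl(W,\ \tfrac1\mu H+\sum c_i\dv\varphi_i+\sum\dv t_j\Bigr)
$$
is lc at $(p,t)$. Now (1.4.2) gives
$$
a(\tilde E;W,\tfrac1\mu\pi^*\HH)\ge a(\tilde E;W,\tfrac1\mu H)\ge
\sum c_i\wt\varphi_i+\ord_{\tilde E}t_1\ge(e-1)+1.\ \Box
$$

\pp{2.5}{Proof of Theorem (2.3).}
Choose $k>0$ and an ample Cartier divisor $A$ on $S'$ such that
$|-kK_{X'}+f'^*A|$ is very ample ($A=0$ if $S'$ is a point). Let $\HH$ be its
proper transform on $X_T$.

\pp{2.5.1}{Choice of $T$.}
The system $\pi^*\HH$ is given by a subspace
$$U\subset H^0(Y,-\mu K_Y)\otimes H^0(T,N)$$
for some divisor $N$ on $T$. Here $\mu>0$, since the system defines a
generically finite map. Let $\Lambda\subset H^0(T,N)$ be the smallest subspace
with $U\subset H^0(Y,-\mu K_Y)\otimes\Lambda$. Its base ideal is
$G$-invariant. Replace $T$ by an equivariant resolution of this ideal, and $N$
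by the moving part. Then $N$ is nef and no fiber $Y\times\{t\}$ lies in the
base locus of $\pi^*\HH$. Both properties survive further equivariant
blow-ups.

Put $X=X_T$, $S=T/G$ and $f=f_T$. By (2.4) the pair $(X,\frac1\mu\HH)$ is
canonical. The divisor $K_X+\frac1\mu\HH$ is pseudo-effective, since it has
the same pull-back to $W$ as $K_T+\frac1\mu N$.

\pp{2.5.2}{}
We claim that $\mu=k$. Let $\alpha:V\to X$ and $\beta:V\to X'$ be a common
resolution, and let $\HH_V$ be the proper transform of $\HH$. Then
$$
K_V+\tfrac1\mu\HH_V\sim_\QQ\alpha^*(K_X+\tfrac1\mu\HH)+E,\qquad
K_V+\tfrac1k\HH_V\sim_\QQ\tfrac1k\beta^*f'^*A+E'.
$$
Here $E\ge0$ is $\alpha$-exceptional. The divisor $E'=K_V-\beta^*K_{X'}$ is
effective, and its components are exactly the $\beta$-exceptional divisors.
Both left hand sides are pseudo-effective. Pushing the first one to $X'$ and
restricting to a general fiber of $f'$, we get $k\ge\mu$. Pushing the second
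one to $X$ and restricting to a general fiber of $f$, we get $\mu\ge k$. Thus
$$
\alpha^*(K_X+\tfrac1k\HH)+E\sim_\QQ\tfrac1k\beta^*f'^*A+E'. \leqno(2.5.2.a)
$$

\pp{2.5.3}{}
Now we claim that $\CC(S')=\CC(S)$ inside $\CC(X)$. Apply $\alpha_*$ to
(2.5.2.a). The left hand side becomes trivial on a general fiber of $f$. So
$\alpha_*E'$ is vertical, and so is $\alpha_*\beta^*f'^*A_0$ for every
$A_0\in|lA|$, $l>0$. The first fact means that $\chi$ contracts no
$f$-horizontal divisor. The second one gives $\CC(S')\subset\CC(S)$.

Suppose that $u\in\CC(S)\setminus\CC(S')$. The polar divisor $D'$ of $u$ on
$X'$ dominates $S'$, so it is $f'$-ample. For $l\gg0$ the divisor
$D'+f'^*A_0$ is ample. Hence $\CC(X')$ is generated by functions $\psi$ with
poles only along this divisor. Let $P$ be an $f$-horizontal prime divisor of
$X$. It is also a divisor on $X'$, and $\ord_P$ is trivial on $\CC(S)$. So $P$
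is not a component of $D'+f'^*A_0$. Therefore each $\psi$ is regular on
$X_\eta$ and lies in $\CC(S)$. This is absurd, and the claim follows.

We have seen that every prime divisor of $X_\eta$ is a prime divisor of
$X'_\eta$. Forgetting the others gives a surjection
$\Cl(X'_\eta)\to\Cl(X_\eta)$. By (1.1) its kernel is torsion, so it contains
no prime divisor. Hence $X$ and $X'$ have the same horizontal divisors.

\pp{2.5.4}{Vertical divisors.}
Let $T'$ be the normalization of $S'$ in $\CC(T)$, so that $T'/G=S'$. After
blowing up $T$ we may assume that $T\to T'$ and $S\to S'$ are morphisms. Then
$E'-E$ is $\alpha$-numerically trivial by (2.5.2.a). The negativity lemma
gives $E'-E=\alpha^*\alpha_*E'$. By (1.1) we can write
$\alpha_*E'=f^*\Delta$ with a $\QQ$-divisor $\Delta\ge0$ on $S$. Thus
$$
E'=E+\alpha^*f^*\Delta .
$$
Let $\Gamma$ be a prime divisor of $S'$, which we also regard as a divisor of
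$S$. Let $F\subset X$ and $F'\subset X'$ be the unique prime divisors over
$\Gamma$. The proper transform of $F'$ is not a component of $E'$. So $\Gamma$
is not a component of $\Delta$, and $F$ is not a component of $\alpha_*E'$.
Hence $\chi$ does not contract $F$, and it must map $F$ to $F'$.

The vertical prime divisors of $X_{T'}$ are exactly the transforms of these
divisors $F$. So $X_{T'}\dashrightarrow X'$ is an isomorphism in codimension
one over $S'$. Since $S'$ is $\QQ$-factorial, $K_{T'}$ is $\QQ$-Cartier by the
Hurwitz formula. Therefore $-K_{X_{T'}}$ and $-K_{X'}$ are both ample over
$S'$, and $X_{T'}\simeq X'$. Finally, $Y\times T'$ is terminal by (1.4.1), and
hence so is $T'$. This proves the theorem. \qq

\section{Double spaces with a group action.}
\begin{st}{3.1}{Theorem.}
Every finite group has an admissible action on a Fano manifold with free
anticanonical system.
\end{st}

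\medskip
The proof is completed in (3.6).

\pp{3.2}{Notation.}
Let $d\ge4$ and let $\sigma:Y\to\PP^d$ be the double cover
$y^2=F(x_0,\dots,x_d)$, branched along a nonsingular hypersurface
$B=\{F=0\}$ of degree $2d$. Then $H=\sigma^*\OOO(1)=-K_Y$ generates $\Pic Y$,
and $H^d=2$. If $G$ acts linearly on the $x_i$ and $F$ is invariant, we let
$G$ act trivially on $y$. Pukhlikov \cite{Pu1} proved that mobile systems on
such a variety have no maximal singularities. In other words, (A1) always
holds.

Every effective $D\sim_\QQ H$ is a convex combination of divisors $\frac1rP$
with $P\in|rH|$ prime. So it is enough to check (A2) for these divisors.

Let $p\in Y$ and $o=\sigma(p)$. Write $F=F_0+F_1+F_2+\cdots$ in affine
coordinates centered at $o$. For $o\in B$, let $Q_p\in|H|$ be the preimage of
the tangent hyperplane $\{F_1=0\}$. It is a prime divisor, and its local
equation on $Y$ begins with the quadratic form
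$$\theta_p=y^2-F_2|_{F_1=0}.$$
This form has rank $\ge2$ unless $F_1$ divides $F_2$. We will use the
following count. In the space of $2$-jets in $k$ variables,
$$
\{F_0=0,\ F_1\text{ divides }F_2\}\quad\text{has codimension}\quad
1+\tfrac12k(k-1). \leqno(3.2.1)
$$

\begin{st}{3.3}{Lemma.}
Let $\Delta\ge0$ be a $\QQ$-divisor of degree $\le2$ on $\PP^2$. If every line
through a point $o$ has coefficient $\le1$ in $\Delta$, then $(\PP^2,\Delta)$
is lc at $o$.
\end{st}
\pf
Write $\Delta=\sum b_iL_i+b\Omega$, where the $L_i$ are lines through $o$, and
$\Omega\ge0$ has degree one and contains no such line. The polytope
$0\le b_i\le1$, $b\ge0$, $b+\sum b_i\le2$ has integral vertices. By convexity
it is enough to treat $L_i+L_j$ ($i\ne j$), $L_i+\Omega$ and $2\Omega$. The
first two are lc by (1.2).

Suppose that $\Delta=2\Omega$ is not lc at $o$. Then $\nu=\mult_o\Delta>1$.
Blow up $o$, with exceptional curve $C$. The divisor $\tilde\Delta+(\nu-1)C$
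is not lc at some $o'\in C$, so $\nu+\mult_{o'}\tilde\Delta>2$. Intersecting
with the line through $o$ in the direction $o'$, we get a contradiction. \qq

\begin{st}{3.4}{Lemma (cf. \cite{Pu2}).}
Let $D=\frac1rP$ with $P\in|rH|$ prime. Then $(\Sigma,D|_\Sigma)$ is lc at $p$
in each of the following cases.
\par{\rm(i)} $o\in B$, $P\ne Q_p$, and $\Sigma$ is a nonsingular curve germ
at $p$ with general tangent direction.
\par{\rm(ii)} $o\in B$, $P=Q_p$, and $\Sigma$ is a nonsingular surface germ
at $p$ on whose tangent plane $\theta_p$ is nondegenerate.
\par{\rm(iii)} $o\notin B$, and $\Sigma=\sigma^{-1}(\Pi)$, where
$\Pi\not\subset\sigma(P)$ is a plane through $o$ such that all curves through
$p$ have coefficient $\le1$ in $D|_\Sigma$. A general plane through $o$ has
these properties.
\end{st}
\pf
(i) Intersect $P$ and $Q_p$ with $d-2$ general members of $|H|$ through $p$.
The intersection is finite, so $2r\ge2\mult_pP$. Hence $D|_\Sigma$ has
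coefficient $\le1$ at $p$.

(ii) In this case $D|_\Sigma$ has a node at $p$.

(iii) The map $\sigma$ is a local analytic isomorphism at $p$, and
$(\sigma_*D)|_\Pi$ has degree $2$. In this divisor, lower the coefficient of
each line through $o$ to the coefficient in $D|_\Sigma$ of its branch through
$p$. The result satisfies (3.3), and near $o$ it is greater than or equal to
the image of the germ of $D|_\Sigma$ at $p$. For general $\Pi$ the divisor
$P|_\Sigma$ is reduced by Bertini's theorem. \qq

\begin{st}{3.5}{Proposition.}
Let $V$ be a representation of $G$ of dimension $d+1\ge5$, where $d$ is a
multiple of $|G|$ and $d\ge2|G|$. Assume that
\par{\rm(a)} every line $o\subset V$ lies in a subspace $V_o$ of dimension
$k+1$, with $k(k-1)\ge2d$, on which the stabilizer of $o$ acts by scalars;
\par{\rm(b)} every eigenspace of an element of order $e>1$ has codimension
$\ge e+1$.
\par\noindent
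Then for a general invariant form $F$ of degree $2d$ the hypersurface $B$ is
nonsingular and the action on $Y$ is admissible.
\end{st}
\pf
Fix $o\in\PP(V)$ with stabilizer $G_o$, and fix a $2$-jet at $o$ along
$\PP(V_o)$. As $2d\ge3(|G|-1)+2$, there is a form $\Phi$ of degree $2d$ which
has this jet and vanishes to order $3$ at the other points of the orbit of
$o$. The group $G_o$ acts trivially on forms of degree $2d$ on $V_o$. So the
invariant form $|G_o|^{-1}\sum_{g\in G}g^*\Phi$ has the same jet.

In particular the invariant forms have no base points, and $B$ is nonsingular.
By (3.2.1) and (a), the forms with $F_0=0$ and $F_1\mid F_2$ at a given point
have codimension $>d$. Hence for general $F$ all the forms $\theta_p$ have rank
$\ge2$.

Let $g$ have order $e$ and fix $p$. Take eigenparameters with
$\wt z_1\le\dots\le\wt z_d$. If $o\notin B$, take them to be affine
coordinates on $\PP^d$. If $e>1$, then by (b) at least $e+1$ of the weights are
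positive. This gives (A3), and also $\sum_{i\le d-2}\wt z_i\ge e-1$. In case
(i) of (3.4) define $\Sigma$ by the functions
$$\varphi_i=z_i-\lambda_iz_d,\qquad i\le d-1,$$
and in cases (ii) and (iii) by the functions
$$\varphi_i=z_i-\lambda_iz_{d-1}-\lambda_i'z_d,\qquad i\le d-2,$$
where the constants are general. Then $\wt\varphi_i\ge\wt z_i$, and
$(Y,D+\sum\dv\varphi_i)$ is lc at $p$ by (3.4) and (1.2). This is (A2). \qq

\pp{3.6}{Example.}
Let $G$ be any finite group. Put $N=2|G|+3$ and $V=\CC\oplus\CC[G]^N$, so that
$d=N|G|$. Every character of every subgroup occurs at least $N$ times in $V$,
and $(N-1)(N-2)=2d+2$. This gives (a). The eigenspaces of $g\ne1$ have
codimension $\ge d/2\ge|G|+1$. This gives (b) and proves Theorem (3.1). \qq

\pp{3.7}{Example.}
Let $G=\ZZ_n$ with $n\ge4$, and let $c$ be prime to $n$. Let a generator fix
$2n+1$ coordinates and multiply $2n$ other coordinates by $\exp(2\pi ic/n)$.
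Then $d=4n$, and (a) and (b) hold.

\section{Singularities of the base.}
By (2.3) it remains to find a surface all of whose nonsingular equivariant
models have a bad quotient.

\pp{4.1}{Example.}
Let $q\ge2$, $n=q^2+q-1$ and $\zeta=\exp(2\pi i/n)$. Consider the Fermat
surface $x_0^n+x_1^n+x_2^n+x_3^n=0$ and its automorphism
$$\gamma=\mathrm{diag}(1,\zeta,\zeta^q,\zeta^{q+1}).$$
The numbers $q-1$, $q$ and $q+1$ are prime to $n$, so $\langle\gamma\rangle$
acts freely. The quotient $T_q$ is a nonsingular surface with ample canonical
class. For $q=2$ it is the Godeaux surface.

The automorphism $g=\mathrm{diag}(1,\zeta,\zeta^q,1)$ generates a faithful
action of $\ZZ_n$ on $T_q$. The group $\langle\gamma,g\rangle$ contains all
multiplications of $x_3$ by $n$-th roots of unity. So $T_q/\ZZ_n$ is the
rational surface $\PP^2/\langle g\rangle$. At the image of a point
$(1:0:0:x_3)$, the element $g$ acts with weights $(1,q)$.

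\begin{st}{4.1.1}{Lemma.}
Every nonsingular projective $\ZZ_n$-surface $T'$ equivariantly birational to
$T_q$ has a fixed point at which $g$ has weights $(q^j,q^{j+1})\bmod n$ for
some $j$. Its image in $T'/\ZZ_n$ is of type $\frac1n(1,q)$.
\end{st}
\pf
Since $K_{T_q}$ is ample, $T'$ is obtained from $T_q$ by successively blowing
up orbits. Suppose that we blow up a fixed point with eigenparameters $u,v$ of
weights $q^j,q^{j+1}$. The new surface has a fixed point with eigenparameters
$v$ and $u/v$. Their weights are $q^{j+1}$ and $q^j(1-q)\equiv q^{j+2}$. The
lemma follows by induction. \qq

\medskip
Our main result is the following.

\begin{st}{4.2}{Theorem.}
Let $q\ge2$, $n=q^2+q-1$ and $m\ge2$. There is a rationally connected Mori
fiber space $X\to S$, whose general fiber is nonsingular with free
anticanonical system, such that every Mori model $f':X'\to S'$ of $X$ has the
following properties.
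\par{\bf(4.2.1)} $\dim S'=m$, and $S'$ has a point $s$ of type
$\frac1n(1,q)\times\CC^{m-2}$. In particular $S'$ is not canonical, and it is
not $\varepsilon$-lc for $\varepsilon>(q+1)/n$.
\par{\bf(4.2.2)} $f'$ is not flat.
\par\noindent
If $m=2$ and $q$ is a square, then $X$ can be chosen so that in addition
\par{\bf(4.2.3)} every anticanonical divisor defined near $f'^{-1}(s)$ is
non-normal.
\end{st}
\pf
Let $C$ be an elliptic curve. Put $T=T_q\times C^{m-2}$ and
$G=\ZZ_n\times\{\pm1\}^{m-2}$. Take $Y$ as in (3.1), and let $X=X_T$. The base
$T/G$ is rational and the general fiber is a Fano manifold, so $X$ is
rationally connected \cite{GHS}. By (2.3) we have $f'=f_{T'}$ for a terminal
$G$-variety $T'$ equivariantly birational to $T$.

Since $T'$ has rational singularities, its map to the abelian variety
$C^{m-2}$ is a morphism \cite[8.1]{Kw}. Since $T'$ is nonsingular in
codimension two, this morphism is smooth along a general fiber. Such a fiber
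is a $\ZZ_n$-surface equivariantly birational to $T_q$. Let $t$ be its point
given by (4.1.1). The stabilizer of $t$ in $G$ is $\ZZ_n$, and it acts with
weights $(q^j,q^{j+1},0,\dots,0)$. So the image $s$ of $t$ has the required
type. The weighted blow-up with weights $\frac1n(1,q)$ has log discrepancy
$(q+1)/n<1$. This proves (4.2.1).

For general $p\in Y$ the stabilizer of $(p,t)$ is trivial. So $X'$ is
nonsingular at a general point of $f'^{-1}(s)$. A flat morphism cannot map a
nonsingular point to a singular one. This proves (4.2.2).

Now let $m=2$ and let $q$ be a square. The group $(\ZZ/n)^*$ has even order,
so there is a unit $c$ which is not a power of $q$. Take $Y$ as in (3.7). We
record the eigenvalues of $g^*$ by their exponents modulo $n$. The space
$H^0(Y,-K_Y)$ has the basis $s_i=x_i\omega^{-1}$, where
$$
\omega=y^{-1}\sum(-1)^ix_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots
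\wedge dx_d .
$$
The form $\omega$ has weight $2nc\equiv0$. So each $s_i$ has weight $0$ or $c$.
Let $u,v$ be eigenparameters at $t$ of weights $q^j,q^{j+1}$. An anticanonical
divisor near $f'^{-1}(s)$ is given by an invariant section
$$\sum s_i\,\psi_i(u,v)\,(du\wedge dv)^{-1}.$$
If $\psi_i$ contained the monomial $1$, $u$ or $v$, then $s_i$ would have
weight $q^j+q^{j+1}\equiv q^{j-1}$, $q^{j+1}$ or $q^j$, respectively. This is
impossible by the choice of $c$. So the divisor has multiplicity $\ge2$ at a
general point of $f'^{-1}(s)$. This fiber has codimension one in the divisor,
which proves (4.2.3). \qq

\pp{4.3}{Remark.}
By \cite{Bi} the dimension of such examples must grow with $q$. For $m=2$,
Example (3.7) gives relative dimension $4n$. Theorem (2.3) also applies over a
curve. Let $T$ be the Fermat curve of degree $n\ge3$, with $\ZZ_n$ acting on
one coordinate. Then $X_T\to\PP^1$ is the only Mori model of $X_T$, and it has
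$n$ fibers of multiplicity $n$. So multiple fibers cannot be removed either.

\medskip
The next theorem shows that nothing worse than abelian quotient singularities
can be forced on the base. The proof follows the approach of Grassi \cite{Gr}
to elliptic threefolds.

\begin{st}{4.4}{Theorem.}
Every Mori fiber space $f:X\to S$ has a Mori model $f':X'\to S'$, with the
same generic fiber, such that $S'$ has only abelian quotient singularities. If
$\dim S=2$, they are cyclic quotient singularities.
\end{st}

\pp{4.5}{Proof.}
We may assume that $\dim S\ge2$. Fix a resolution $V_0\to X$. Let
$D=\frac1kH$, where $k\ge2$ and $H$ is a general member of a very ample system
$|-kK_X+f^*A|$. Then $(X,D)$ is terminal and $K_X+D\sim_\QQ\frac1kf^*A$. For a
divisor $P$ over $S$ put
$$
c(P)=\inf a(E;X,D)/r_E,
$$
where $E$ runs over the divisors over $X$ with
$\ord_E|_{\CC(S)}=r_E\ord_P$, $r_E>0$. Ambro's theorem on the canonical bundle
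formula \cite[Theorem 0.2]{Am} gives a resolution $S_1\to S$ and a
$\QQ$-divisor $B_1$ on $S_1$ such that
$$c(P)=a(P;S_1,B_1)\qquad\text{for all }P.$$
We may assume that the support of $B_1$ and the exceptional locus of
$S_1\to S$ lie in a reduced simple normal crossing divisor $\Xi$.

\pp{4.5.1}{Construction.}
Modify $V_0$ over a proper closed subset of $S$ to get a nonsingular $V$ which
maps to $S_1$, and on which the proper transform $D_V$ of $D$ has nonsingular
support. The pair $(V,D_V)$ is terminal, and $D_V$ is big over $S_1$. The
divisor $K_V+D_V$ is the pull-back of $K_X+D$ plus an effective divisor whose
components are all the exceptional divisors of $V\to X$.

By \cite{BCHM} the pair has a minimal model $(V_1,D_1)$ over $S_1$, and
$K_{V_1}+D_1$ is semiample over $S_1$. It defines a contraction $V_1\to S_2$
with $S_2\to S_1$ birational. The horizontal divisors contracted by
$V\dashrightarrow V_1$ are exactly those which are exceptional over $X$. In
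particular $D_V$ is not contracted, so $V_1$ is terminal. Moreover
$(V_1)_\eta$ and $X_\eta$ are isomorphic in codimension one. They are
projective with class groups of rank one, so they are isomorphic.

Now run a $K_{V_1}$-minimal model program with scaling over $S_2$. It ends with
a Mori fiber space $f':X'\to S'$ over $S_2$ \cite{BCHM}. As $\rho(X_\eta)=1$,
the generic fiber is not changed, and $S'\to S_2$ is birational. Let $D'$ be
the transform of $D$. The pair $(X',D')$ is klt and crepant to $(V_1,D_1)$,
and $K_{X'}+D'$ is $\QQ$-linearly equivalent to the pull-back of a divisor on
$S'$ which is nef over $S_1$.

\pp{4.5.2}{}
Define $c'(P)$ as above, using $(X',D')$. If $P$ is a divisor on $S'$, then
$0<c'(P)\le1$. Over $S_1\setminus\Xi$ both $(X,D)$ and $(V_1,D_1)$ are minimal
models of $(V,D_V)$, so they are crepant there. Thus
$$B_1'=\sum_{P\subset S_1}(1-c'(P))P$$
is supported on $\Xi$ and has coefficients in $[0,1)$.

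Let $\tau:S_3\to S_1$ be a resolution which dominates $S'$. On a common
resolution of $X$ and $X'$ over $S_3$, consider the pull-back of $K_{X'}+D'$
minus that of $K_X+D$. It is vertical and $\QQ$-linearly equivalent to a
pull-back from $S_3$. So it equals the pull-back of a $\QQ$-divisor $\Delta$ on
$S_3$, and $\Delta$ is $\tau$-nef. We have $c'(P)=c(P)-\ord_P\Delta$, so
$B_1'=B_1+\tau_*\Delta$. The negativity lemma gives
$\Delta\le\tau^*\tau_*\Delta$. Therefore
$$
a(P;S_1,B_1')\le c'(P)\le1
$$
for every exceptional divisor $P$ of $S'\to S_1$. It follows that the center of
$P$ lies in $\Xi$, and then $a(P;S_1,\Xi)<1$. This number is a non-negative
integer, so it is zero. Hence $\ord_P$ is a monomial valuation along a stratum
of $\Xi$.

\pp{4.5.3}{}
Since $S_1$ is nonsingular, some exceptional divisor $-\sum b_iP_i$ on $S'$ is
ample over $S_1$. So $S'$ is the $\mathrm{Proj}$ of the direct sum of the
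ideals
$$\{\varphi\in\OOO_{S_1}\mid\ord_{P_i}\varphi\ge jb_i\text{ for all }i\},
\qquad j\ge0.$$
These ideals are monomial in local coordinates adapted to $\Xi$. Thus,
analytically locally over $S_1$, the variety $S'$ is a toric modification of a
polydisc. Its toric divisors are the $P_i$, the proper transforms of the
components of $\Xi$, and the pull-backs of the remaining coordinate
hyperplanes. They are all $\QQ$-Cartier by (1.1). So the fan is simplicial, and
the theorem is proved. \qq

\section{An example of dimension six.}
For $G=\ZZ_5$ the dimension in (3.5) can be lowered by a more careful choice
of the functions $\varphi_i$.

\begin{st}{5.1}{Proposition.}
Let $d\ge4$. Let a generator of $\ZZ_5$ multiply $x_j$ by $\exp(2\pi ij/5)$
for $j=1,2,3,4$, and let it fix the other coordinates of $\PP^d$. Then for a
general invariant form $F$ of degree $2d$ the hypersurface $B$ is nonsingular
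and the action on $Y$ is admissible.
\end{st}

\pp{5.2}{Proof.}
The fixed locus in $\PP^d$ consists of
$L_0=\{x_1=\dots=x_4=0\}\simeq\PP^{d-4}$ and of the coordinate points
$o_1,\dots,o_4$. Let $p\in Y$ and $o=\sigma(p)$. Let $D=\frac1rP$ be as in
(3.4).

\pp{5.3}{Case I.} \underline{The point $o$ is not fixed.}
Then two coordinates $x_a$, $x_b$ of different weights are nonzero at $o$.
Consider the hyperplane $x_b=\lambda x_a$ through $o$. Setting $x_a=1$, we use
the other $d-1$ variables as affine coordinates on it. Any monomial of degree
$\le2d-4$ in these variables becomes an invariant of degree $2d$ after
multiplication by a suitable $x_a^ix_b^j$. So the invariant forms induce all
$3$-jets at $o$ on this hyperplane.

In particular $o$ is not a base point of the invariant forms. There are no base
points on $L_0$ either. Hence $B$ is nonsingular outside the points $o_j$,
which are treated in (5.6). Also, the restriction of $F$ to any coordinate
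subspace of dimension $\ge2$ has no multiple factors.

In the present case we only have to check that $(Y,D)$ is lc at $p$. By (3.4)
and (1.2) this can fail only if $o\in B$, $P=Q_p$ and $\theta_p$ has rank one.
Then the jet on the hyperplane satisfies $F_0=0$ and $F_1\mid F_2$. By (3.2.1)
these are $1+\frac12(d-1)(d-2)$ conditions. For $d\ge5$ this number exceeds
$d$, so a general $F$ has no such points.

For $d=4$ we get four conditions, and we need one more. Suppose that on the
hyperplane $F_1\ne0$, and that the binary cubic $F_3|_{F_1=0}$ has distinct
roots. Then $Q_p$ cuts a Du Val point of type $D_4$ on the preimage of the
hyperplane, so $(Y,Q_p)$ is lc at $p$ by (1.2). Thus failure imposes at least
five conditions, and it does not occur for general $F$.

\medskip
In the remaining cases $o$ is fixed, and hence so is $p$. Let $g$ be any
generator of $\ZZ_5$. We will see that the weights of $g$ at $p$ have sum
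$\ge8$. This gives (A3). It also gives (A2) when $o\in B$ and $P\ne Q_p$: with
$\varphi_i=z_i-\lambda_iz_d$ as in (3.5), we get
$\sum\wt\varphi_i\ge8-4=4$. So for $o\in B$ it remains to treat $P=Q_p$.
Condition (A2) for $g$ implies (A2) at $p$ for the identity.

\pp{5.4}{Case II.} \underline{The point $o$ is fixed and $o\notin B$.}
Four of the coordinates $x_i$ vanish at $o$ and give eigenparameters
$z_1,\dots,z_4$ of weights $1,2,3,4$. So the sum of the weights is $\ge10$. We
cut out a plane $\Pi\ni o$ in three steps. First take $d-4$ general hyperplanes
through $o$. On their intersection $z_1,\dots,z_4$ are affine coordinates. Next
take a general linear combination $\varphi$ of $z_3,z_4$, and finally a general
linear combination $\varphi'$ of $z_1,\dots,z_4$. We have
$\wt\varphi+\wt\varphi'=4$. So it is enough to check the assumptions of
(3.4)(iii).

These planes cover an open subset of $\PP^d$, so $\Pi\not\subset\sigma(P)$. By
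Bertini's theorem $P|_\Sigma$ is reduced outside the preimage $C$ of the line
$\Pi\cap\{z_3=z_4=0\}$. This is a general line through $o$ in a coordinate
subspace of dimension $d-2\ge2$. By (5.3), $F$ has simple zeros on it. So $C$
is irreducible and $H\cdot C=2$. Since $H\cdot D|_\Sigma=2$, the coefficient of
$C$ in $D|_\Sigma$ is at most one, as required.

\pp{5.5}{Case III.} \underline{$o\in L_0\cap B$.}
Here $d\ge5$. The weights at $p$ are $1,2,3,4$ and zeros, and
$$
\theta_p=y^2-\theta_0-a\,x_1x_4-b\,x_2x_3,
$$
where $\theta_0$ is the form $F_2|_{F_1=0}$ computed on $L_0$. Put $k=d-4$. By
(3.2.1) the equalities $F(o)=a=b=0$ and $\theta_0=0$ are
$3+\frac12k(k-1)>k$ conditions. So for general $F$ they hold at no point of
$L_0$. Therefore $\theta_p$ is nondegenerate on an invariant plane with weights
$(0,0)$, $(1,4)$ or $(2,3)$. The $d-2$ eigenparameters which vanish on this
plane have total weight $\ge5$. Now (A2) follows from (3.4)(ii) and (1.2).

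\pp{5.6}{Case IV.} \underline{$o=o_j\in B$.}
Then $x_j^{2d}$ is not invariant. So in the chart $x_j=1$ the function $y$ has
a weight $w\ne0$, and $F$ has weight $2w$. Among the affine coordinates there
are $\xi_1,\dots,\xi_4$ of weights $w,2w,3w,4w$ modulo $5$. The monomials
$\xi_2$, $\xi_1^2$ and $\xi_3\xi_4$ have weight $2w$, so they occur in $F$.
Hence $B$ is nonsingular at $o$. As eigenparameters at $p$ we take $y$ and the
affine coordinates other than $\xi_2$. For $w=1,2,3,4$ the weights of
$(y,\xi_1,\xi_3,\xi_4)$ are
$$
(1,1,3,4),\qquad(2,2,1,3),\qquad(3,3,4,2),\qquad(4,4,2,1).
$$
Their sum is always $\ge8$. The form $\theta_p$ is nondegenerate on the
coordinate planes $(y,\xi_1)$ and $(\xi_3,\xi_4)$. Use the first plane if $w=1$
and the second one otherwise. The remaining eigenparameters then have total
weight $\ge4$, and (A2) follows from (3.4)(ii) and (1.2). This proves the
proposition. \qq

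\pp{5.7}{Conclusion.}
Take $Y$ as in (5.1) and the Godeaux surface $T_2$ of (4.1). The proof of
(4.2.1) and (4.2.2) applies to
$$X=(Y\times T_2)/\ZZ_5\longrightarrow\PP^2/\ZZ_5.$$
Thus {\it in every dimension $d+2\ge6$ there is a rationally connected variety
such that each of its Mori models is a non-flat fibration over a surface with a
singular point of type $\frac15(1,2)$}. This point is not Du Val. By (2.2) and
(2.3), the Mori models are exactly the fibrations $X_{T'}\to T'/\ZZ_5$, where
$T'$ is obtained from the Godeaux surface by blowing up orbits.

\end{document}
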